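# Logarithmic Higgs Fields and Cohomology Support Loci

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction

I. Preliminaries on unitary local systems
 1. The logarithmic complex
 2. Smooth forms and the Gysin complex

II. Opposite filtrations
 1. Change of gauge
 2. The splitting theorem

III. Hodge decomposition for logarithmic Higgs fields
 1. Filtrations on the de Rham complex
 2. Main theorems

IV. Structure of the loci

References

## Introduction

Let $\bar X$ be a compact Kähler manifold, $D\subset \bar X$ a divisor with simple normal crossings, and $X=\bar X-D$. The cohomology support loci of $X$ consist of the local systems whose $k$th cohomology has dimension at least $m$. Classical Hodge theory applies to the unitary local systems, and one can reach others by adding a Higgs field.

To be precise, let $\mathcal V$ be a unitary local system on $X$ with Deligne extension $(\bar V,\nabla)$, and write
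$$\Omega^p(\mathcal V)=\Omega^p_{\bar X}(\log D)\otimes \bar V .$$
A *Higgs field* is a section $\theta$ of $\Omega^1_{\bar X}(\log D)\otimes End(\bar V)$ with $\theta\wedge\theta=0$. The connection $\nabla+\theta$ is flat exactly when $\theta$ is closed, and it then defines a local system $\mathcal V_\theta$ on $X$.

Arapura based his study of the support loci on an isomorphism
$$\mathbb H^k(\Omega^\bullet(\mathcal V);\nabla+\theta)\cong \mathbb H^k(\Omega^\bullet(\mathcal V);\theta). \tag{1}$$
He obtained it when $\theta$ has no poles, and when $\mathcal V$ has rank one and $\theta$ has type $(1,1)$ [A, IV.2.1, IV.2.4]. He conjectured that it remains true for Higgs fields with poles in general [A, Introduction]. Our first result proves this conjecture.

**Theorem.** *The isomorphism (1) holds for every unitary local system $\mathcal V$, every closed Higgs field $\theta$ and every $k$. In particular, the left side is unchanged when $\theta$ is multiplied by a nonzero constant.*

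No condition is placed on the rank, the local monodromy or the residues of $\theta$.

The second result computes these groups. Call $\theta$ *parabolic* if it takes values in the Deligne extension of $End\,\mathcal V$. Such a field is automatically closed. Every Higgs field is parabolic when the local monodromies of $\mathcal V$ are scalar, for instance when $\mathcal V$ has rank one or extends to $\bar X$. Let $(G(\mathcal V),\gamma)$ be the Gysin complex of $\mathcal V$. This is a finite dimensional complex built from the cohomology of the compact strata of $(\bar X,D)$; it is recalled in chapter I.

**Theorem.** *A parabolic Higgs field is canonically a sum $\theta=\theta^{10}+\theta^{11}$ such that $s\theta^{10}+t\theta^{11}$ is a Higgs field for all $s,t\in\mathbb C$, and*
$$\mathbb H^k(\Omega^\bullet(\mathcal V);\nabla+s\theta^{10}+t\theta^{11})\cong H^k(G(\mathcal V);\gamma+s\theta^{10}+t\theta^{11}). \tag{2}$$
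*The dimension of this group is independent of $(s,t)\in(\mathbb C^*)^2$.*

By a theorem of Deligne, the left sides of (1) and (2) are the cohomology groups of the corresponding local systems on $X$, unless some residue has a positive integer eigenvalue. Apart from these resonant fields, therefore, the support loci meet the whole cone of parabolic Higgs fields in explicit determinantal varieties, stable under a two dimensional torus. This holds in every rank.

The freedom to rescale $\theta^{10}$ and $\theta^{11}$ separately is the ingredient that was missing in [A], where the structure theorem for rank one loci required $H^1(X)$ to be pure. In chapter IV we complete that argument. For rank one local systems the conclusion is known, in a stronger form, by work of Budur and Wang [BW]. See [CDHP] for an analytic approach.

When $D$ is empty, results of this kind go back to Green and Lazarsfeld [GL] and Simpson [S1]. For trivial bundles on complements of hyperplane arrangements they follow from [ESV]. Dimca [Di] used the two cases of (1) proved in [A] to study tangent cones of the rank one loci. Budur, Wang and Yoon [BWY] compared the two sides of (1) in rank one by semicontinuity, which gives an inequality for small multiples of $\theta$.

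The closest results to (2) are local. Morgan [M] showed that the Gysin complex is a model for the homotopy type of $X$; see also [CG] and [CH]. Dimca and Papadima [DP] deduced that it governs the germs of the loci at the trivial representation. Lefèvre [L] showed that the jump ideals are mixed Hodge substructures of the completed local ring at a variation of mixed Hodge structure. Statements about germs cannot exclude a jump at a distant point of the line through $\theta$, and the theorems above do exclude it.

Our results fall short of a global structure theorem for the higher rank loci. They concern the connections that live on the Deligne extension of a unitary bundle. These account for all local systems of rank one, but only for some of those of higher rank.

Here is the idea of the proof. The de Rham complex of $X$ contains a logarithmic complex and a conjugate logarithmic complex. The first carries the Hodge filtration. The second carries a multiplicative filtration opposite to it, the one that underlies Deligne's splitting of a mixed Hodge structure [D, 1.2.11]. As in [A, III.3], we give a Hodge degree to the parameter $t$, so that $\nabla+t\theta$ respects the first filtration. After a formal change of gauge, in the manner of [GM], it also respects the second. The two filtrations remain opposite, since this can be tested modulo $t$. Their derived intersection then splits the Hodge filtration. Although the change of gauge is only formal, the splitting is polynomial in $t$ for reasons of degree, so we may put $t=1$. The gluing of a holomorphic to an antiholomorphic structure is in the spirit of the twistor constructions of Deligne and Simpson [S2].

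### Notation and terminology

We write $n=\dim X$ and $j\colon X\to\bar X$ for the inclusion. A bar over a bundle denotes its Deligne extension, whose residues have eigenvalues in $[0,1)$. The complex conjugate of a local system is denoted by $\mathcal V^c$.

Superscripts indicate decreasing filtrations and subscripts increasing ones. The dimension of $H(K)$ means the sum of the dimensions of all the cohomology groups of $K$. We write $H(K;\delta)$ to display the differential. Results from another chapter are cited with the number of that chapter.

## I. Preliminaries on Unitary Local Systems

### 1. The logarithmic complex

Call a flat logarithmic connection on a vector bundle over $\bar X$ *nonresonant* if no eigenvalue of any of its residues is a positive integer.

**Proposition 1.1** (Deligne [D1, II.6.10]). *The logarithmic de Rham complex of a nonresonant connection maps quasi-isomorphically to $Rj_*$ of its local system of flat sections.*

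Let $\mathcal V$ be unitary. Near a point where $D=\{z_1\cdots z_e=0\}$ the monodromy can be diagonalized. So $(\bar V,\nabla)$ is locally a sum of line bundles $\mathcal Ov$ with
$$\nabla v=\sum_i\alpha_i\frac{dz_i}{z_i}\otimes v,\qquad 0\le\alpha_i<1 .$$
On such a summand, the weight filtration $W_l\Omega^\bullet(\mathcal V)$ is spanned over $\mathcal O$ by the forms
$$\frac{dz_I}{z_I}\wedge dz_J\otimes v\qquad\text{with}\qquad \#\{i\in I\mid \alpha_i=0\}\le l .$$
This defines a global filtration by subcomplexes of coherent sheaves [T], [A, IV.1]. We denote the stupid filtration by $F$.

**Lemma 1.2.** *A pairing $\mathcal V_1\otimes\mathcal V_2\to\mathcal V_3$ of unitary local systems induces pairings*
$$W_l\Omega^p(\mathcal V_1)\otimes W_{l'}\Omega^{p'}(\mathcal V_2)\to W_{l+l'}\Omega^{p+p'}(\mathcal V_3).$$

**Proof.** A morphism of unitary local systems respects the local decomposition by exponents, so it preserves the Deligne extension and $W$. We may therefore work locally and assume that $\mathcal V_3=\mathcal V_1\otimes \mathcal V_2$ has rank one.

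Let $v_1,v_2$ have exponents $\alpha_i,\beta_i$, and put $\epsilon_i=\lfloor\alpha_i+\beta_i\rfloor$. Then $v_1\otimes v_2=\prod z_i^{\epsilon_i}\,v_3$, where $v_3$ has exponents $\alpha_i+\beta_i-\epsilon_i$. Suppose the $i$th of these vanishes. If $\epsilon_i=0$, then $\alpha_i=\beta_i=0$, and a pole along $z_i=0$ has already been counted in $l$ or $l'$. If $\epsilon_i=1$, the factor $z_i$ cancels the pole. ∎

Let $D^l$ be the disjoint union of the $l$-fold intersections of components of $D$, with $D^0=\bar X$. The remaining components cut out a normal crossing divisor on $D^l$. We again write $j$ for the inclusion of its complement.

**Theorem 1.3** (Timmerscheidt [T], [T1]; see also [A, IV.1]).

(a) *The complex $W_0\Omega^\bullet(\mathcal V)$ resolves $j_*\mathcal V$. There are unitary local systems $\mathcal V_l$ on the open parts of the $D^l$, given by the invariants of the local monodromy, such that the residue identifies $Gr^W_l\Omega^\bullet(\mathcal V)$ with $W_0\Omega^\bullet(\mathcal V_l)[-l]$.*

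(b) *The spectral sequence $H^q(W_0\Omega^p(\mathcal V))\Rightarrow H^{p+q}(\bar X,j_*\mathcal V)$ degenerates at $E_1$. The resulting filtration on $H^k(\bar X,j_*\mathcal V)$ is $k$-opposed to the conjugate of the one on $H^k(\bar X,j_*\mathcal V^c)$.*

The group $H^k(X,\mathcal V)$ has three filtrations. The filtration $F$ is induced by the stupid filtration. The filtration $C$ is the conjugate of $F$ on $H^k(X,\mathcal V^c)$. Finally, $W_m$ is the image of $\mathbb H^k(W_{m-k}\Omega^\bullet(\mathcal V))$.

**Corollary 1.4.**

(i) *The spectral sequences of $F$ on $\Omega^\bullet(\mathcal V)$ and on each $Gr^W_l\Omega^\bullet(\mathcal V)$ degenerate at $E_1$.*

(ii) *The spectral sequence of $W$ degenerates at $E_2$, and its differential $d_1$ is strict for $F$.*

(iii) *The filtration $W$ on cohomology is compatible with conjugation, and $Gr^W_mH^k(X,\mathcal V)=F^p\oplus C^{m-p+1}$ for all $p$.*

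**Proof.** By 1.3(a), the only cohomology sheaf of $Gr^W_l$ is in degree $l$. Hence, by 1.1, $(\Omega^\bullet(\mathcal V),W)$ is filtered quasi-isomorphic to $Rj_*\mathcal V$ with its canonical filtration. The local system $\mathcal V\oplus\mathcal V^c$ has a real structure. Theorem 1.3(b), applied to the $\mathcal V_l$, says that its logarithmic complex is a cohomological real mixed Hodge complex. The assertions follow from [D, 8.1.9] by passing to a direct summand. ∎

By (i), global sections of $\Omega^k(\mathcal V)$ are closed, and
$$H^0(\bar X,\Omega^k(\mathcal V))=F^kH^k(X,\mathcal V). \tag{3}$$

A *parabolic Higgs field* is a section $\theta$ of $\Omega^1(End\,\mathcal V)$ with $\theta\wedge\theta=0$. It is a Higgs field by 1.2, and it is closed by what was just said. If the local monodromies of $\mathcal V$ are scalar, then $End(\bar V)$ has zero residues and is itself the Deligne extension of $End\,\mathcal V$. In that case every Higgs field is parabolic.

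### 2. Smooth forms and the Gysin complex

Let $(E(\mathcal V),d)$ be the complex of $C^\infty$ forms on $X$ with values in $\mathcal V$. The sheaf of $C^\infty$ functions on $\bar X$ is flat over $\mathcal O_{\bar X}$ [Ma]. Hence, for a coherent sheaf $\mathcal F$, the Dolbeault complex $\mathcal E^{0,\bullet}_{\bar X}\otimes_{\mathcal O}\mathcal F$ is a fine resolution of $\mathcal F$ which is exact in $\mathcal F$. Put
$$A(\mathcal V)=\bigoplus_{p,q}\Gamma\big(\bar X,\ \mathcal E^{0,q}_{\bar X}\otimes_{\mathcal O}\Omega^p(\mathcal V)\big).$$
Restriction to $X$ makes this a subcomplex of $E(\mathcal V)$, and the inclusion is a quasi-isomorphism by 1.1. It inherits finite filtrations $F$ and $W$, whose subquotients compute the hypercohomology of the corresponding subquotients of $\Omega^\bullet(\mathcal V)$.

Let $P$ be the décalage of $W$:
$$P_mA^k=\{x\in W_{m-k}A^k\mid dx\in W_{m-k-1}A^{k+1}\}.$$
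This is a finite filtration by subcomplexes, and it induces $W$ on $H^k(X,\mathcal V)$. By 1.2 and the Leibniz rule, both $F$ and $P$ are compatible with products.

For integers $p$ and $m$, let $G^p_m$ be the complex whose term of degree $k$ is
$$H^{k-p}\big(\bar X,\ Gr^W_{m-k}\Omega^p(\mathcal V)\big).$$
Its differential $\gamma$ is the connecting map of $0\to Gr^W_{l-1}\to W_l/W_{l-2}\to Gr^W_l\to0$, computed with $\bar\partial$. The *Gysin complex* is $G(\mathcal V)=\bigoplus G^p_m$. By 1.3, its term of degree $k$ is isomorphic to
$$\bigoplus_l H^{k-l}(D^l,j_*\mathcal V_l).$$

Sending $x\in F^p\cap P_mA^k$ to the class of its $(p,k-p)$ component defines a map of complexes
$$u\colon Gr_F^pGr^P_mA(\mathcal V)\to G^p_m .$$

**Lemma 2.1.** *The map $u$ is a quasi-isomorphism, and*
$$\sum_{p,m}\dim H(Gr^p_FGr^P_mA(\mathcal V))=\dim H(X,\mathcal V).$$

**Proof.** For any complex with a finite filtration, the graded complex of the décalage maps quasi-isomorphically to $(E_1,d_1)$ [D, 1.3.4]. Apply this to $(F^pA,W)$ and $(F^{p+1}A,W)$. The décalage of $W$ on $F^pA$ is $P\cap F^pA$, directly from the definition. By 1.4(i) the sequences
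$$0\to H(Gr^W_lF^{p+1}A)\to H(Gr^W_lF^pA)\to H(Gr^W_lGr_F^pA)\to0$$
are exact. The five lemma now gives the first assertion.

These sequences also show that $G(\mathcal V)=Gr_FE_1$, where $E_1$ belongs to the weight spectral sequence. By 1.4(ii), $\dim H(G(\mathcal V))=\dim E_2=\dim H(X,\mathcal V)$. ∎

## II. Opposite Filtrations

This chapter is purely algebraic. Fix the following data over $\mathbb C$:

- an associative differential graded algebra $R$ with unit, and a bounded differential graded $R$-module $E$;
- a differential graded subalgebra $R'\subset R$ and a differential graded $R'$-submodule $B\subset E$, with finite filtrations $U$ by subcomplexes such that $U_aR'\cdot U_bR'\subset U_{a+b}R'$ and $U_aR'\cdot U_bB\subset U_{a+b}B$;
- a subcomplex $A\subset E$ with a finite filtration $\Phi$ by subcomplexes;
- closed elements $\theta_1,\dots,\theta_r\in R^1$ with $\theta_i\theta_j+\theta_j\theta_i=0$ for all $i,j$, and positive integers $w_1,\dots,w_r$.

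We make four assumptions.

(H1) For all $w$, the map $H(U_wR')\to H(R)$ is injective. We denote its image by $U_wH(R)$.

(H2) For all $w$, the sum map $\Phi^{w+1}A\oplus U_wB\to E$ is a quasi-isomorphism.

(H3) $\theta_i\,\Phi^wA\subset\Phi^{w+w_i}A$ for all $i$ and $w$.

(H4) $[\theta_i]\in U_{w_i}H^1(R)$ and $H^1(R)=U_{w_i+w_j}H^1(R)$ for all $i,j$.

Let $S=\mathbb C[t_1,\dots,t_r]$ and $\Theta=\sum t_i\theta_i$, so that $d\Theta=\Theta^2=0$. For a multi-index $\nu$, write $|\nu|=\sum\nu_i$ and $\langle\nu\rangle=\sum\nu_iw_i$.

### 1. Change of gauge

**Lemma 1.1.** *There are formal series $g\in R^0[[t]]$ with constant term $1$, and $\xi=\sum_{\nu\ne0}t^\nu\xi_\nu$ with each $\xi_\nu\in U_{\langle\nu\rangle}R'$ of degree one, such that*
$$g\circ(d+\Theta)=(d+\xi)\circ g\qquad\text{on }E[[t]].$$

**Proof.** For any $g$ with constant term $1$ we have $g(d+\Theta)g^{-1}=d+\eta$, where
$$\eta=g\Theta g^{-1}-(dg)g^{-1}.$$
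This series has no constant term and satisfies $d\eta+\eta^2=0$.

Start with $g=1$. Suppose inductively that $\eta_\nu\in U_{\langle\nu\rangle}R'$ whenever $|\nu|<N$. For $|\nu|=N$ we have
$$d\eta_\nu=-\sum_{\nu'+\nu''=\nu}\eta_{\nu'}\eta_{\nu''}\in U_{\langle\nu\rangle}R' .$$
This element is exact in $R$. By (H1) it equals $d\beta_\nu$ for some $\beta_\nu\in U_{\langle\nu\rangle}R'$. When $N=1$ we take $\beta_\nu=0$.

The class of the closed element $\eta_\nu-\beta_\nu$ lies in $U_{\langle\nu\rangle}H^1(R)$. This follows from the first part of (H4) if $N=1$, and from the second part if $N\ge2$. Thus
$$\eta_\nu=\xi_\nu+dh_\nu,\qquad \xi_\nu\in U_{\langle\nu\rangle}R',\quad h_\nu\in R^0 .$$
Replace $g$ by $(1+\sum_{|\nu|=N}t^\nu h_\nu)\,g$. This leaves the coefficients of $\eta$ of degree less than $N$ unchanged, and turns $\eta_\nu$ into $\xi_\nu$ for $|\nu|=N$. The process converges $t$-adically. ∎

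### 2. The splitting theorem

Let $Gr\,A=\bigoplus_w Gr^w_\Phi A$. By (H3), $\theta_i$ induces an operator $Gr\,\theta_i$ on it which raises $w$ by $w_i$.

**Theorem 2.1.** *The complexes*
$$(A[t];\ d+\Theta)\qquad\text{and}\qquad\Big((Gr\,A)[t];\ Gr\,d+\sum t_i\,Gr\,\theta_i\Big)$$
*are isomorphic in the derived category of $S$-modules. Consequently, for every $c\in\mathbb C^r$ and every $k$,*
$$H^k\Big(A;\ d+\sum c_i\theta_i\Big)\cong H^k\Big(Gr\,A;\ Gr\,d+\sum c_i\,Gr\,\theta_i\Big).$$

**Proof.** Put $\delta=d+\Theta$, and let $K=A[t]$ and $\hat E=E[[t]]$, both with differential $\delta$. Choose $g$ and $\xi$ as in 1.1. Define
$$K^w=\bigoplus_\nu t^\nu\,\Phi^{w+\langle\nu\rangle}A,\qquad L^w=\prod_\nu t^\nu\,U_{w+\langle\nu\rangle}B .$$

The first sum has only finitely many nonzero terms, because $\Phi$ is finite and the $w_i$ are positive. By (H3), the $K^w$ form a decreasing filtration of $K$ by subcomplexes. They vanish for large $w$, and their union is $K$. The associated graded complex $Gr\,K$ is the second complex in the theorem.

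Each $L^w$ is stable under $d+\xi$, and $g^{-1}\colon L^w\to\hat E$ is a map of complexes. Multiplication by $t_i$ maps $K^w$ to $K^{w-w_i}$ and $L^w$ to $L^{w-w_i}$.

We claim that
$$K^{w+1}\oplus L^w\to\hat E,\qquad (x,y)\mapsto x+g^{-1}y \tag{4}$$
is a quasi-isomorphism. Filter both sides by the order in $t$. Since $K^{w+1}$ is a finite sum, each side is the product of its graded pieces. Since $g-1$, $\Theta$ and $\xi$ have no constant terms, the map on the $N$th graded piece is the sum over $|\nu|=N$ of the maps
$$\Phi^{w+\langle\nu\rangle+1}A\oplus U_{w+\langle\nu\rangle}B\to E ,$$
with differential $d$. These are quasi-isomorphisms by (H2). A primitive of a cycle in the cone of (4) can therefore be constructed one order at a time. This proves the claim.

Now let $M^w$ be the complex $K^w\oplus L^w\oplus\hat E[-1]$ with differential
$$(x,y,e)\mapsto\big(\delta x,\ (d+\xi)y,\ x+g^{-1}y-\delta e\big).$$
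The sum $M=\bigoplus_wM^w$ is a complex of $S$-modules, in which $t_i$ maps $M^w$ to $M^{w-w_i}$. There are two $S$-linear maps of complexes
$$K\xleftarrow{\ \sigma\ }M\xrightarrow{\ \pi\ }Gr\,K ,$$
given on $M^w$ by $\sigma(x,y,e)=x$ and $\pi(x,y,e)=x \bmod K^{w+1}$.

The map $M^w\to K^w/K^{w+1}$ is surjective, and its kernel is the shifted cone of (4). Hence it is a quasi-isomorphism, and so is $\pi$.

The map $\sigma$ sends $\bigoplus_{v\ge w}M^v$ to $K^w$ and induces $\pi$ on graded pieces. For large $w$ both of these complexes are acyclic. By descending induction, $\bigoplus_{v\ge w}M^v\to K^w$ is a quasi-isomorphism for every $w$. Taking the union over $w$ shows that $\sigma$ is a quasi-isomorphism. This proves the first assertion.

Both $K$ and $Gr\,K$ are bounded complexes of free $S$-modules. Their derived tensor products with $S/(t-c)$ are therefore the ordinary ones, and the second assertion follows. ∎

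## III. Hodge Decomposition for Logarithmic Higgs Fields

We apply the splitting theorem to the de Rham complex twice, with different filtrations. The first application gives (1), and the second gives (2).

### 1. Filtrations on the de Rham complex

Let $\mathcal V$ be unitary, and put $A=A(\mathcal V)$ and $H=H(X,\mathcal V)$. Call $\Lambda\subset\mathbb Z^2$ a *staircase* if it contains $(p+1,m)$ and $(p,m-1)$ whenever it contains $(p,m)$. Define
$$A_\Lambda=\sum_{(p,m)\in\Lambda}F^pA\cap P_mA .$$

**Lemma 1.1.** *The map $H(A_\Lambda)\to H$ is injective. The assignment $\Lambda\mapsto H(A_\Lambda)\subset H$ takes unions to sums and intersections to intersections. In particular,*
$$H(A_\Lambda)=\sum_{(p,m)\in\Lambda}F^pH\cap W_mH .$$

**Proof.** Two finite filtrations of a vector space can be split simultaneously. So, as a graded vector space, $A$ is a finite sum $\bigoplus A_{p,m}$ with
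$$A_\Lambda=\bigoplus_{(p,m)\in\Lambda}A_{p,m}$$
for every staircase $\Lambda$. It follows that $\Lambda\mapsto A_\Lambda$ takes unions to sums and intersections to intersections.

Adjoining one pair $(p,m)$ at a time, we obtain finite filtrations of the complexes $A_\Lambda$ and $A/A_\Lambda$. Their quotients are the $Gr_F^pGr^P_mA$, with $(p,m)$ inside and outside $\Lambda$ respectively. By I.2.1,
$$\dim H(A_\Lambda)+\dim H(A/A_\Lambda)\le\dim H .$$
Hence all connecting maps in the long exact sequence vanish. This gives injectivity.

Because of injectivity, the Mayer–Vietoris sequence breaks into short exact sequences
$$0\to H(A_{\Lambda\cap\Lambda'})\to H(A_\Lambda)\oplus H(A_{\Lambda'})\to H(A_{\Lambda\cup\Lambda'})\to0 .$$
This gives the second assertion. The third follows because $F^pA$ and $P_mA$ are themselves of the form $A_\Lambda$. ∎

Complex conjugation identifies $E(\mathcal V^c)$ antilinearly with $E(\mathcal V)$. Let $B=B(\mathcal V)\subset E(\mathcal V)$ be the image of $A(\mathcal V^c)$. Let $C$ and $P$ be the filtrations of $B$ obtained by conjugating $F$ and $P$. By I.1.4(iii), they induce $C$ and $W$ on $H$. Lemma 1.1 applies equally to $(B,C,P)$.

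Let $(a,b)$ be either $(1,0)$ or $(3,1)$. Define finite filtrations
$$\Phi^wA=\sum_{ap-bm\ge w}F^pA\cap P_mA,\qquad U_wB=\sum_{a(m-q)-bm\le w}C^qB\cap P_mB .$$
Both index sets are staircases, since $a>b\ge0$. Both filtrations are compatible with products, since $F$, $C$ and $P$ are. By 1.1, the cohomology groups of $\Phi^wA$ and $U_wB$ are subspaces $\Phi^wH$ and $U_wH$ of $H$. They are given by the same formulas with $W$ in place of $P$.

**Proposition 1.2.** *For every $w$ we have $H=\Phi^{w+1}H\oplus U_wH$.*

**Proof.** Fix $m$, and let $p$ be the least integer with $ap-bm\ge w+1$. By 1.1, the image of $\Phi^{w+1}H\cap W_m$ in $Gr^W_mH$ is $F^p$.

The inequality $a(m-q)-bm\le w$ is equivalent to $m-q\le p-1$. So the image of $U_wH\cap W_m$ in $Gr^W_mH$ is $C^{m-p+1}$.

These two images are complementary by I.1.4(iii). Thus the sum map $\Phi^{w+1}H\oplus U_wH\to H$ is bijective on each $Gr^W_m$, and is therefore bijective. ∎

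In the setting of chapter II, we now take
$$R=E(End\,\mathcal V),\quad R'=B(End\,\mathcal V),\quad E=E(\mathcal V),\quad A=A(\mathcal V),\quad B=B(\mathcal V).$$
For either choice of $(a,b)$, lemma 1.1 gives (H1) and proposition 1.2 gives (H2).

### 2. Main theorems

**Theorem 2.1.** *Let $\theta\in H^0(\Omega^1_{\bar X}(\log D)\otimes End(\bar V))$ be a closed Higgs field. For all $k$ and all $c\in\mathbb C^*$,*
$$\mathbb H^k(\Omega^\bullet(\mathcal V);\nabla+c\theta)\cong\mathbb H^k(\Omega^\bullet(\mathcal V);\theta).$$

**Proof.** Take $(a,b)=(1,0)$, so that $\Phi=F$. Take $r=1$, $\theta_1=\theta|_X$ and $w_1=1$.

Since $\theta$ is a logarithmic $1$-form with values in $End(\bar V)$, it maps $F^pA$ to $F^{p+1}A$. This is (H3). Since $F^2H^1(R)=0$, proposition 1.2 for $End\,\mathcal V$ gives $H^1(R)=U_1H^1(R)$. This implies (H4).

The differential of $Gr_FA$ is $\bar\partial$. So theorem II.2.1 gives
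$$H^k(A;d+c\theta)\cong H^k(A;\bar\partial+c\theta).$$
These are the Dolbeault complexes of $(\Omega^\bullet(\mathcal V);\nabla+c\theta)$ and $(\Omega^\bullet(\mathcal V);c\theta)$. Finally, multiplication by $c^p$ on $\Omega^p(\mathcal V)$ identifies the differentials $\theta$ and $c\theta$. ∎

From now on take $(a,b)=(3,1)$. On $H^1=H^1(X,End\,\mathcal V)$ we have $W_0=0$, $W_2=H^1$ and $F^2=C^2=0$. Hence
$$\Phi^3H^1=0,\qquad\Phi^2H^1=F^1\cap W_1,\qquad\Phi^1H^1=F^1,\qquad U_1H^1=C^1 .$$
Proposition 1.2 then gives
$$H^1=U_2H^1,\qquad F^1=(F^1\cap W_1)\oplus(F^1\cap C^1). \tag{5}$$
In view of (3), every section of $\Omega^1(End\,\mathcal V)$ is uniquely a sum
$$\theta=\theta^{10}+\theta^{11}$$
of sections whose classes lie in $F^1\cap W_1$ and $F^1\cap C^1$ respectively. In rank one this is the decomposition by type used in [A, II.1].

**Lemma 2.2.** *Let $\theta$ be a parabolic Higgs field. Then $\theta^{10}$ is a section of $W_0\Omega^1(End\,\mathcal V)$, and*
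$$\theta^{10}\wedge\theta^{10}=\theta^{10}\wedge\theta^{11}+\theta^{11}\wedge\theta^{10}=\theta^{11}\wedge\theta^{11}=0 .$$

**Proof.** By 1.1, the class of $\theta^{10}$ has a closed representative in $F^1\cap P_1A^1(End\,\mathcal V)$. This representative is a $\bar\partial$-closed $(1,0)$-form in $W_0$, so it is a holomorphic section of $W_0\Omega^1(End\,\mathcal V)$. By (3) it equals $\theta^{10}$.

By 1.2, the algebra $H(X,End\,\mathcal V)$ is the direct sum of the subspaces $I^w=\Phi^w\cap U_w$, and these satisfy $I^w\cdot I^{w'}\subset I^{w+w'}$. We have $[\theta^{10}]\in I^2$ and $[\theta^{11}]\in I^1$. The three forms in the statement add up to $\theta\wedge\theta=0$, and their classes lie in $I^4$, $I^3$ and $I^2$. So each class vanishes. By (3), each form vanishes. ∎

By this lemma and I.1.2, left multiplication on Dolbeault representatives defines operators on the Gysin complex:
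$$\theta^{10}\colon H^q(Gr^W_l\Omega^p(\mathcal V))\to H^q(Gr^W_l\Omega^{p+1}(\mathcal V)),$$
$$\theta^{11}\colon H^q(Gr^W_l\Omega^p(\mathcal V))\to H^q(Gr^W_{l+1}\Omega^{p+1}(\mathcal V)).$$
The first maps $G^p_m$ to $G^{p+1}_{m+1}$, and the second maps $G^p_m$ to $G^{p+1}_{m+2}$. They have square zero, and they anticommute with each other and with $\gamma$.

**Theorem 2.3.** *Let $\theta$ be a parabolic Higgs field. For all $k$ and all $s,t\in\mathbb C$,*
$$\mathbb H^k(\Omega^\bullet(\mathcal V);\nabla+s\theta^{10}+t\theta^{11})\cong H^k(G(\mathcal V);\gamma+s\theta^{10}+t\theta^{11}).$$
*The dimension of this group is independent of $(s,t)\in(\mathbb C^*)^2$.*

**Proof.** Take $r=2$, with
$$\theta_1=\theta^{10},\quad w_1=2,\qquad \theta_2=\theta^{11},\quad w_2=1 .$$
These elements are closed, and they anticommute by 2.2. We have $\theta^{10}\in F^1\cap P_1\subset\Phi^2$ and $\theta^{11}\in F^1\cap P_2\subset\Phi^1$, which gives (H3). We also have $[\theta^{11}]\in C^1=U_1H^1$, and $H^1=U_2H^1$ by (5). This gives (H4).

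By II.2.1, the left side of the asserted isomorphism is
$$H^k(Gr_\Phi A;\ Gr\,d+s\,Gr\,\theta^{10}+t\,Gr\,\theta^{11}).$$
The splitting in the proof of 1.1 shows that the natural map
$$\bigoplus_{3p-m=w}Gr_F^pGr^P_mA\to Gr^w_\Phi A$$
is an isomorphism of complexes. So I.2.1 provides a quasi-isomorphism $u\colon(Gr_\Phi A;Gr\,d)\to(G(\mathcal V);\gamma)$.

By its definition, $u$ commutes with the actions of $\theta^{10}$ and $\theta^{11}$. It is therefore also a map of the twisted complexes. Filter these by $p$. Both operators raise $p$, so on graded pieces we recover the untwisted map $u$. Since the filtration is finite, the map of twisted complexes is a quasi-isomorphism. This proves the first assertion.

For $s,t\neq0$, let $T$ act on $G^p_m$ by the scalar $s^{2p-m}t^{m-p}$. Then
$$T\,(\gamma+\theta^{10}+\theta^{11})\,T^{-1}=\gamma+s\theta^{10}+t\theta^{11},$$
which proves the second. ∎

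**Remark.** In contrast with the compact case, the Gysin complex cannot be replaced by its cohomology. Let $X$ be the complement of the zero section in a line bundle of nonzero degree over an elliptic curve. Let $\mathcal V=\mathbb C$, and let $\theta$ be the pullback of a nonzero holomorphic $1$-form. Then $\mathcal V_\theta$ is the pullback of a nontrivial rank one local system on the curve, so it has no cohomology. But the cup product on $H^1(X)$ is zero, so $H^1(H^\bullet(X);\theta)\ne0$. Compare [Di, §5].

## IV. Structure of the Loci

Fix a unitary local system $\mathcal V$ of any rank. Say that a closed Higgs field $\theta$ is nonresonant if $\nabla+\theta$ is.

Let $N\subset H^0(\Omega^1(End\,\mathcal V))$ be the quadratic cone of parabolic Higgs fields, and put
$$Z^k_m=\{\theta\in N\mid \dim H^k(G(\mathcal V);\gamma+\theta^{10}+\theta^{11})\ge m\}.$$
This set is Zariski closed. It is cut out in $N$ by minors of a matrix whose entries are affine linear in $\theta$.

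**Theorem 1.1.**

(a) *If $\theta\in Z^k_m$, then $s\theta^{10}+t\theta^{11}\in Z^k_m$ for all $s,t\in\mathbb C$.*

(b) *If $\theta\in Z^k_m$, then $\dim H^k(X,\mathcal V_\theta)\ge m$. The converse holds when $\theta\in N$ is nonresonant.*

**Proof.** For $st\neq0$, part (a) follows from III.2.3. The general case follows because $Z^k_m$ is closed.

For nonresonant $\theta$, both directions of (b) follow from I.1.1 and III.2.3. Now let $\theta\in Z^k_m$ be arbitrary. For a positive integer $e$ and a component of $D$, the determinant of $\operatorname{Res}(\nabla+c\theta)-e$ is constant along that compact component. It is a polynomial in $c$ which does not vanish at $c=0$. Hence $c\theta$ is nonresonant for all but countably many $c$. For those $c$ we have $\dim H^k(X,\mathcal V_{c\theta})\ge m$, by (a) and the nonresonant case. Upper semicontinuity gives the same bound at $c=1$. ∎

**Remark.** Nonresonance is needed for the converse. Take $X=\mathbb C^*$, $\mathcal V=\mathbb C$ and $\theta=dz/z$. The local system $\mathcal V_\theta$ is trivial, while both sides of (1) vanish.

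**Corollary 1.2.** *If $\theta\in N$ is nonresonant, then $\dim H^k(X,\mathcal V_\theta)$ is at most each of $\dim H^k(X,\mathcal V_{\theta^{10}})$ and $\dim H^k(X,\mathcal V_{\theta^{11}})$.*

**Proof.** Apply 1.1 with $m=\dim H^k(X,\mathcal V_\theta)$, and with $(s,t)=(1,0)$ and $(0,1)$. ∎

Semicontinuity gives vanishing theorems for small multiples of a Higgs field, as in [BWY]. We can now dispense with smallness. Let $Y(\theta)\subset\bar X$ be the analytic set of points at which the fibre of the complex $(\Omega^\bullet(\mathcal V);\theta)$ is not exact. In rank one, this is the zero locus of $\theta$ as a logarithmic form.

**Corollary 1.3.** *Let $\theta$ be a closed nonresonant Higgs field with $\dim Y(\theta)\le e$. Then $H^k(X,\mathcal V_\theta)=0$ for $|k-n|>e$.*

**Proof.** By I.1.1 and III.2.1, the group in question is $\mathbb H^k(\Omega^\bullet(\mathcal V);\theta)$. This is the hypercohomology of a complex of vector bundles in degrees $0,\dots,n$, whose cohomology sheaves are coherent and supported on $Y(\theta)$. So it vanishes for $k>n+e$. The Serre dual complex, placed in degrees $0,\dots,n$, has the same properties. This gives the vanishing for $k<n-e$. ∎

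We end by carrying out the argument of [A, V.1.1] without its purity hypothesis. There is a decomposition into real subspaces
$$H^1(X,\mathbb C)=H^{10}\oplus H^{11}_{\mathbb R}\oplus\sqrt{-1}\,H^1(X,\mathbb R),$$
where $H^{10}=F^1\cap W_1$ and $H^{11}_{\mathbb R}=F^1\cap H^1(X,\mathbb R)$.

We use the following criterion [A, II.2.5]. Let $\Sigma$ be a Zariski closed subset of $H^1(X,\mathbb Z)\otimes\mathbb C^*$. Suppose that whenever $\exp(\theta'+\theta''+\rho)\in\Sigma$, with the three terms in the three summands above, we have $\exp(s\theta'+t\theta''+\rho)\in\Sigma$ for all real $s,t$ near $1$. Then $\Sigma$ is of *exponential Hodge type*. This means that it is a finite union of unitary translates of subtori $\exp(T_{\mathbb C})$, where each $T\subset H^1(X,\mathbb Z)$ is a mixed Hodge substructure.

**Corollary 1.4.** *For every unitary $\mathcal V$ and all $k,m$, the set*
$$\Sigma=\{\chi\in H^1(X,\mathbb C^*)\mid\dim H^k(X,\mathcal V\otimes\mathbb C_\chi)\ge m\}$$
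*is of exponential Hodge type.*

**Proof.** The set $\Sigma$ is Zariski closed, as it is defined by rank conditions on a finite twisted cochain complex. Each component of $H^1(X,\mathbb C^*)$ contains a torsion character, which may be absorbed into $\mathcal V$. So it suffices to treat the identity component.

Let $\chi=\exp(\theta'+\theta''+\rho)$, and let $\mathcal V'=\mathcal V\otimes\mathbb C_{\exp\rho}$. This local system is unitary; write $\nabla'$ for the connection on its Deligne extension. Regard $\theta'$ and $\theta''$ as scalar Higgs fields on $\mathcal V'$. They are the components of types $(1,0)$ and $(1,1)$ of their sum. The twist of $\mathcal V$ by $\exp(s\theta'+t\theta''+\rho)$ is defined by the connection
$$\nabla'-s\theta'-t\theta'' .$$
Since $\theta'$ has no poles and $\theta''$ has purely imaginary residues, this connection is nonresonant for all real $s,t$. By I.1.1 and III.2.3, the dimension of its cohomology is constant for $s,t\in\mathbb R^*$. The criterion now applies. ∎

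For trivial $\mathcal V$ this corollary is contained in [BW], where the translates are shown to be torsion. The proof also shows that the cohomology of every rank one local system on $X$ is computed by a twisted Gysin complex.
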